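\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\allowdisplaybreaks[1]
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{\Large\bfseries The exact parameter range of the pendant edge
comparison for $D+\alpha A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho_\alpha(G)$ be the largest eigenvalue of $D(G)+\alpha A(G)$,
and let $H_v^t$ be the graph $H$ with $t$ pendant edges attached at $v$.
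Settling two conjectures of Li, Wang and Guo, Chen, Li and Lv (2026)
proved that $\rho_\alpha(G)\le\max_{v\in V(H)}\rho_\alpha(H_v^t)$
whenever $|\alpha|\le1$, $H$ is an induced subgraph of $G$ and
$t=e(G)-e(H)$. For each $t$ we determine all real $\alpha$ for which
this comparison always holds. For $t\ge5$ the answer is
$|\alpha|\le\psi$, where $\psi=1.3247\ldots$ is the real root of
$x^3=x+1$. It is $-\psi\le\alpha\le1$ for $t=2,3$ and
$-\psi\le\alpha\le(3+\sqrt{57})/8$ for $t=4$. We also find the equality
cases. For $|\alpha|>\psi$ we prove the comparison when
$t\ge\bigl(|\alpha|-\frac1{\alpha^2-1}\bigr)\Delta(H)+C(\alpha)$, and
show that this threshold is sharp up to the additive constant.
\end{abstract}

\section{Introduction}\label{sec-1}

Throughout, graphs are finite and simple and have at least one vertex.
We write $e(G)$ for the number of edges of a graph $G$, $\Delta(G)$ for
its maximum degree, and $N_G(v)$ and $d_G(v)$ for the neighborhood and
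the degree of a vertex $v$. As usual, $K_s$ is a complete graph and
$K_{1,s}$ is a star. Let $A(G)$ be the adjacency matrix of $G$ and
$D(G)$ the diagonal matrix of its degrees. For real $\alpha$, put
\[
M_\alpha(G)=D(G)+\alpha A(G),
\]
and let $\rho_\alpha(G)$ be the largest eigenvalue of this matrix. Thus
$\rho_{-1}$ and $\rho_1$ are the Laplacian and signless Laplacian
spectral radii. For $\alpha\ge0$, the matrix $M_\alpha$ is a positive
multiple of Nikiforov's matrix $A_\gamma=\gamma D+(1-\gamma)A$ with
$\gamma=1/(1+\alpha)$; see~\cite{N2017}.

Given a graph $H$ and $v\in V(H)$, form $H_v^t$ by joining $t$ new
vertices to $v$. Li, Wang and Guo~\cite{LWG2026} conjectured that, among
all graphs with $e(H)+t$ edges that contain $H$ as an induced subgraph,
each of $\rho_{-1}$ and $\rho_1$ is maximized by some $H_v^t$. They
verified this for cycles, paths and cliques $H$, and for $\rho_1$ when
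the total number of edges is at least $3(e(H)-\Delta(H))+3$. Chen, Li
and Lv proved both conjectures in the following stronger form.

\begin{theorem}[\cite{CLL2026}, Theorem 1.3]\label{thm-old}
Let $H$ be an induced subgraph of $G$, and put $t=e(G)-e(H)$. If
$|\alpha|\le1$, then
\begin{equation}\label{e-main}
\rho_\alpha(G)\le\max_{v\in V(H)}\rho_\alpha(H_v^t).
\end{equation}
\end{theorem}

Their proof uses the fact that each edge contributes a positive
semidefinite summand to $M_\alpha$, which is true only for
$|\alpha|\le1$. They also observed that the pair $K_2\subset K_3$
violates the adjacency analogue of~\eqref{e-main}. The same pair
violates~\eqref{e-main} for every $\alpha>1$, so one might expect
$[-1,1]$ to be the natural range.

In this paper we determine the exact range, which turns out to be
larger. Let $\psi=1.3247\ldots$ be the plastic number, that is, the real
root of $x^3=x+1$, and put
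\[
\alpha_2=\alpha_3=1,\qquad
\alpha_4=\frac{3+\sqrt{57}}8=1.3187\ldots,\qquad
\alpha_t=\psi\quad(t\ge5).
\]

\begin{theorem}\label{thm-range}
Let $t\ge2$ be an integer and let $\alpha$ be real.
Inequality~\eqref{e-main} holds for every graph $G$ and every induced
subgraph $H$ with $e(G)-e(H)=t$ if and only if
$-\psi\le\alpha\le\alpha_t$.
\end{theorem}

For $A_\gamma$, Theorem~\ref{thm-old} covers $1/2\le\gamma\le1$.
Rescaling Theorem~\ref{thm-range} gives the sharp threshold.

\begin{corollary}
Let $t\ge5$ and $0<\gamma\le1$. The analogue of~\eqref{e-main} for the
spectral radius of $A_\gamma$ holds for every $G$ and every induced
subgraph $H$ with $e(G)-e(H)=t$ if and only if
$\gamma\ge1/(1+\psi)=0.4301\ldots$.
\end{corollary}

Equality for $|\alpha|\le1$ and $e(H)\ge1$ is described
in~\cite[Theorem~1.5]{CLL2026}. The next theorem treats the new part of
the range. Call $v\in V(H)$ \emph{optimal} if it attains the maximum
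in~\eqref{e-main}. Isolated vertices outside $H$ do not affect either
side, so we exclude them.

\begin{theorem}\label{thm-eq}
Let $H$ be an induced subgraph of $G$ with $t=e(G)-e(H)\ge2$, and
suppose that $G$ has no isolated vertex outside $H$. Let
$-\psi\le\alpha\le\alpha_t$ and $|\alpha|>1$. Then equality holds
in~\eqref{e-main} exactly in the following cases.
\begin{enumerate}
\item $G=H_v^t$ for an optimal vertex $v$.
\item $e(H)=0$ and the edges of $G$ form a star.
\item $t=4$, $\alpha=\alpha_4$, and $G$ arises by joining one new vertex
to all vertices of a $K_4$ component of $H$ that contains an optimal
vertex.
\end{enumerate}
\end{theorem}

For $|\alpha|>\psi$ the comparison still holds when $t$ is large
relative to $\Delta(H)$. We locate the transition up to an additive
constant.

\begin{theorem}\label{thm-large}
Let $|\alpha|>\psi$, and put $c=|\alpha|-1/(\alpha^2-1)>0$. There is a
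constant $C=C(\alpha)$ with the following properties.
\begin{enumerate}
\item If $H$ is an induced subgraph of $G$ and
$t=e(G)-e(H)\ge c\,\Delta(H)+C$, then~\eqref{e-main} holds.
\item For all integers $\Delta$ and $t$ with $2\le t\le c\Delta-C$,
there are a bipartite graph $G$ and a $\Delta$-regular induced subgraph
$H$ with $e(G)-e(H)=t$ for which~\eqref{e-main} fails.
\end{enumerate}
\end{theorem}

\begin{remark}
For $t\le1$, inequality~\eqref{e-main} holds for all $\alpha$. Indeed,
only $G=H\cup K_2$ with $|\alpha|>1$ needs checking, and then
Lemma~\ref{lem-res} shows that the right side is at least
$\max\{\rho_\alpha(H),1+|\alpha|\}=\rho_\alpha(G)$. Also, $\rho_\alpha(G)$
is the spectral radius of $M_\alpha(G)$ if $\alpha\ge-2$ or $G$ is
bipartite, by the Gershgorin and Perron--Frobenius theorems. Hence
Theorem~\ref{thm-range} holds for the spectral radius as well.
\end{remark}

We start from the bound of Chen, Li and Lv on the diagonal of the
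resolvent of $M_\alpha(H)$. Section~\ref{sec-2} adds bounds showing that
the off-diagonal entries are smaller by a definite amount.
Section~\ref{sec-3} applies them to an extremal graph $G$, using both
$H$ and the larger induced subgraphs $G-w$ with $w\notin V(H)$.
Section~\ref{sec-4} proves Theorem~\ref{thm-large}.

\section{Preliminaries}\label{sec-2}

From now on we assume that $|\alpha|>1$ and write
\[
a=|\alpha|,\qquad b=a^2-1.
\]
Note that $a\le\psi$ if and only if $ab\le1$, and that $\psi<4/3$. The
notation $X\succeq0$ means that $X$ is positive semidefinite, and
$\mb e_v$ is the coordinate vector at $v$. For Schur complements, the
Rayleigh principle and Perron--Frobenius theory, see~\cite{HJ2013}. For
every graph $F$,
\begin{equation}\label{e-form}
\mb x\tp M_\alpha(F)\mb x=\sum_{uw\in E(F)}(x_u^2+x_w^2+2\alpha x_ux_w),
\end{equation}
and the equation $M_\alpha(F)\mb x=\lambda\mb x$ reads
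\begin{equation}\label{e-eig}
\lambda x_u=\sum_{w\in N_F(u)}(x_u+\alpha x_w)\qquad(u\in V(F)).
\end{equation}

The following quantities depend on a number $\lambda>1$, which will be
clear from the context. For $0\le s<\lambda$, let
\[
g(s)=1+\frac{a^2s}{\lambda-s}=\frac{\lambda+bs}{\lambda-s},\qquad
\kappa=g(1)=\frac{\lambda+b}{\lambda-1},\qquad
\beta=\frac{a(1+a)}{\lambda+b}.
\]
We have $\kappa>1$. Moreover, $\kappa<1+a$ if and only if $\lambda>1+a$,
and $\beta<1/2$ if and only if $\lambda>(1+a)^2$. For
$1<s<\lambda/\kappa$, let
\[
\omega(s)=\frac{(\lambda-1)(\lambda-s\kappa)}{\lambda}
=\lambda-s-1-\frac{bs}\lambda,\qquad
\theta(s)=\frac{a^2s}{\omega(s)}.
\]
Both are positive, and $\theta(s)$ increases with $s$.

\begin{lemma}\label{lem-id}
For $1<s<\lambda/\kappa$, we have
\begin{align}
s\kappa-g(s)&=\frac{(s-1)(\lambda-s\kappa)}{\lambda-s},\label{e-id1}\\
\frac{s+\theta(s)}{1+\theta(s)}\,g(s)&=s\kappa,\label{e-id2}\\
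s\kappa\Bigl(1+\frac1{\theta(s)}\Bigr)
&=\frac{(\lambda+b)(\lambda+bs)}{a^2\lambda}.\label{e-id3}
\end{align}
If $\lambda=(1+a)s$, then $g(s)=1+a$, $\omega(s)=a(s-1)$,
$\theta(s)=as/(s-1)$, and both sides of~\eqref{e-id3} equal
$(1+a)(s+a-1)/a$.
\end{lemma}

\begin{proof}
Substituting $b=\kappa(\lambda-1)-\lambda$ into $g(s)$
gives~\eqref{e-id1}. Since
$g(s)-\kappa=a^2\lambda(s-1)/[(\lambda-1)(\lambda-s)]$, it follows that
$s(g(s)-\kappa)=\theta(s)(s\kappa-g(s))$, which is~\eqref{e-id2}. Next,
$a^2s+\omega(s)=(\lambda-1)(\lambda+bs)/\lambda$, and multiplication by
$\kappa/a^2$ gives~\eqref{e-id3}. The last assertions follow by
substitution.
\end{proof}

\begin{lemma}\label{lem-entry}
Let $M_\alpha(F)\mb x=\lambda\mb x$ with $\lambda>1$ and
$\max_w|x_w|=1$. If $u$ has degree $d\ge1$, then
$1+a|x_u|\le\kappa(1+\beta(d-1))$. If also $d<\lambda$, then
$1+a|x_u|\le g(d)$.
\end{lemma}

\begin{proof}
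By~\eqref{e-eig}, $\lambda|x_u|\le d|x_u|+ad$. This gives the second
bound. It also gives $(\lambda-1)|x_u|\le a+(1+a)(d-1)$, which is the
first.
\end{proof}

For a graph $F$, an integer $k\ge1$ and $\lambda>1$, we write
\[
T=k\kappa,\qquad P=\lambda I-M_\alpha(F).
\]
If $P$ is positive definite, we also write
\[
Y=TP^{-1},\qquad m=\max_{u\ne v}|Y_{uv}|,
\]
with $m=0$ when $F=K_1$. We call these the \emph{data} of the pair
$(F,k)$. The next lemma is the Schur complement step in the proof
of~\cite[Theorem~1.3]{CLL2026}.

\begin{lemma}\label{lem-schur}
We have $\lambda\ge\rho_\alpha(F_v^k)$ if and only if
$P-T\mb e_v\mb e_v\tp\succeq0$. If $P$ is positive definite, then
$\lambda-\rho_\alpha(F_v^k)$ has the same sign as $1-Y_{vv}$.
\end{lemma}

\begin{proof}
The block of $\lambda I-M_\alpha(F_v^k)$ indexed by the new vertices is
$(\lambda-1)I$, and its Schur complement is $P-T\mb e_v\mb e_v\tp$. If
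$P$ is positive definite, this complement is congruent to
$I-T\mb y\mb y\tp$ with $\mb y=P^{-1/2}\mb e_v$, whose least eigenvalue
is $1-Y_{vv}$.
\end{proof}

\begin{lemma}\label{lem-res}
Suppose that $\lambda\ge\rho_\alpha(F_v^k)$ for all $v\in V(F)$. Then
$\lambda\ge1+a$, $\lambda\ge T+\Delta(F)$, and $P$ is positive definite.
Moreover, the following hold.
\begin{enumerate}
\item $0<Y_{vv}\le1$ for all $v$, and $m<1$.
\item If $\alpha<0$, then $Y_{uv}\le a(\lambda-T)/(a\lambda+T)$ for all
$u\ne v$.
\item If $m>0$, then $\tau=(1-m)/m$ satisfies
\begin{equation}\label{e-tau}
\lambda\le(1+a)\Delta(F)+a\tau
\quad\text{and}\quad
T\Bigl(1+\frac1\tau\Bigr)\le a+\frac a{1+a}(\lambda+\tau).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The principal submatrix of $M_\alpha(F_v^k)$ on the ends of any edge has
largest eigenvalue at least $1+a$, so $\lambda\ge1+a$. By
Lemma~\ref{lem-schur}, $P-T\mb e_v\mb e_v\tp\succeq0$ for every $v$. The
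diagonal entry at $v$ gives $\lambda\ge T+d_F(v)$, and averaging over
$v$ shows that $P$ is positive definite. Hence $0<Y_{vv}\le1$.

Let $u\ne v$, labeled so that $d=d_F(u)\le d_F(v)$. Write
$Y_{uv}=\varepsilon y$ with $y\ge0$ and $\varepsilon=\pm1$, and put
$\mb z=\mb e_u-\varepsilon\mb e_v$. Then
\[
0<\mb z\tp Y\mb z\le2(1-y),\qquad
0<\mb z\tp P\mb z\le2\bigl(\lambda-d+\varepsilon\alpha A(F)_{uv}\bigr).
\]
In particular $y<1$, which completes (i). The Cauchy--Schwarz inequality
$(\mb z\tp\mb z)^2\le(\mb z\tp P\mb z)(\mb z\tp P^{-1}\mb z)$ yields
\begin{equation}\label{e-pair}
T\le(1-y)\bigl(\lambda-d+\varepsilon\alpha A(F)_{uv}\bigr).
\end{equation}
On the other hand, $(PY)_{uv}=0$ gives
\begin{equation}\label{e-row}
(\lambda-d)y\le a\sum_{w\in N_F(u)}|Y_{wv}|.
\end{equation}

For (ii) we may assume that $Y_{uv}>0$, so $\varepsilon\alpha<0$. The
right side of~\eqref{e-row} is at most $ad$, whence
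$\lambda-d\le a\lambda/(a+y)$. Now~\eqref{e-pair} gives
$T(a+y)\le a\lambda(1-y)$, which is (ii).

For (iii), choose $u,v$ with $y=m$. Then $d\ge1$ by~\eqref{e-row}. Every
term of the sum with $w\ne v$ is at most $m$, so
$(\lambda-d)m\le a(1+(d-1)m)$. This says that
$\lambda\le(1+a)d+a\tau$, and the first inequality follows. It also says
that $\lambda-d\le a(\lambda+\tau)/(1+a)$. Since $1/(1-m)=1+1/\tau$, the
second inequality follows from~\eqref{e-pair}.
\end{proof}

Small cliques account for the values $\alpha_2$, $\alpha_3$ and
$\alpha_4$.

\begin{lemma}\label{lem-clique}
Let $\alpha>1$. Then $\rho_\alpha(K_3)>\rho_\alpha(K_{1,3})$, and
$\rho_\alpha(K_5)-\rho_\alpha((K_4)_v^4)$ has the same sign as
$\alpha-\alpha_4$.
\end{lemma}

\begin{proof}
We have $\rho_\alpha(K_3)=2+2a>2+\sqrt{1+3a^2}=\rho_\alpha(K_{1,3})$.
Now take $\lambda=\rho_\alpha(K_5)=4(1+a)$ and the data of $(K_4,4)$.
The matrix $P$ has eigenvalue $1+a$ on the constant vectors and $1+5a$
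on their orthogonal complement. Thus
\[
1-Y_{vv}=1-\frac{(1+a)(3+a)}{3+4a}\Bigl(\frac1{1+a}+\frac3{1+5a}\Bigr)
=\frac{3(4a^2-3a-3)}{(3+4a)(1+5a)}.
\]
The positive root of the numerator is $\alpha_4$, so
Lemma~\ref{lem-schur} gives the result.
\end{proof}

\section{Proofs of Theorems~\ref{thm-range} and~\ref{thm-eq}}\label{sec-3}

Fix $H$ and $t\ge2$. Consider the graphs with $e(H)+t$ edges that
contain $H$ as an induced subgraph and have no isolated vertex outside
$H$. Up to relabeling there are finitely many, and we call those with
the largest $\rho_\alpha$ \emph{extremal}.

Let $G$ be extremal. Put $\lambda=\rho_\alpha(G)$ and
$W=V(G)\setminus V(H)$, and let $\mb x$ be an eigenvector for $\lambda$
with $\max_u|x_u|=1$. If $\alpha>0$, we take $\mb x\ge0$. The $t$ edges
of $E(G)\setminus E(H)$ are called \emph{additional}; they are exactly
the edges that meet $W$.

By extremality, Lemma~\ref{lem-res} applies to $(H,t)$. \emph{It also
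applies to $(G-w,d_G(w))$ for every $w\in W$}, because each graph
$(G-w)_v^{d_G(w)}$ has $e(G)$ edges and contains $H$ as an induced
subgraph. Unless stated otherwise, $T,P,Y,m,\tau$ refer to $(H,t)$.
Since $\lambda\ge t\kappa\ge2\kappa$, we have $\lambda>t$ and
$\lambda>1+a$.

By~\eqref{e-eig}, the entry of $P(\mb x|_{V(H)})$ at $u$ is
$\sum_{w\in N_G(u)\cap W}(x_u+\alpha x_w)$. Multiplying by $Y$, we
obtain
\begin{equation}\label{e-star}
t\kappa|x_v|\le\sum_{w\in W}\ \sum_{u\in N_G(w)\cap V(H)}
|Y_{vu}|\bigl(|x_u|+a|x_w|\bigr)\qquad(v\in V(H)).
\end{equation}

We first prove two lemmas that do not require $a\le\psi$.

\begin{lemma}\label{lem-in}
Suppose that $2\beta\lfloor a\rfloor^2<1$, that $|x_w|<1$ for all
$w\in W$, and that $G$ is not of the form $H_v^t$. Put
$s=\min\{t,\lambda/(1+a)\}$. Then $m>0$ and $\tau\le\theta(s)<1+a$. If
$\lambda\le(1+a)t$, then $\tau<\theta(s)$.
\end{lemma}

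\begin{proof}
As $\beta<1/2$, the number $s_0=\lambda/(1+a)$ exceeds $1+a$. Also
$1<s\le s_0<\lambda/\kappa$. Hence $\theta=\theta(s)$ is defined, and
$\theta\le as_0/(s_0-1)<1+a$. Suppose that the remaining assertions
fail. Then
\begin{equation}\label{e-m}
m\le\frac1{1+\theta},\quad\text{with strict inequality if }t<s_0.
\end{equation}
Let $r(h)=(h+\theta)/(1+\theta)$. The product $r(d)g(d)$ is strictly
convex for $0\le d<\lambda$, and by~\eqref{e-id2} it equals $\kappa d$
at $d=1$ and at $d=s$.

Choose $v\in V(H)$ with $|x_v|=1$. Fix $w\in W$, let $d\le t$ be its
degree, and let $h$ be its number of neighbors in $H$. Put
\[
\phi=1+a|x_w|,\qquad C_w=\phi\sum_{u\in N_G(w)\cap V(H)}|Y_{vu}|.
\]

\noindent\textbf{Claim 1.} \emph{If $d\ge2$, then
$r(d)\phi\le\kappa d$, with strict inequality unless $d=t<s_0$.}

\smallskip
If $d<s$ or $d=t<s_0$, this follows from $\phi\le g(d)$ and the
properties of $rg$ just noted. Otherwise $d\ge s=s_0$. Then
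$\phi<1+a=g(s)$ and $r(d)/d\le r(s)/s$, which proves the claim.

\medskip
\noindent\textbf{Claim 2.} \emph{We have $C_w\le\kappa(h+d)/2$, with
equality only if $N_G(w)=\{v\}$.}

\smallskip
This is clear if $h=0$. If $h=d=1$, it follows from $\phi\le\kappa$ and
Lemma~\ref{lem-res}(i). In all other cases $h\ge1$, $d\ge2$ and
\[
C_w\le(1+(h-1)m)\phi\le r(h)\phi.
\]
If $h=d$, then $C_w<\kappa d$, since either~\eqref{e-m} or the
inequality of Claim~1 is strict. If $h<d$ and $d>\theta$, then Claim~1
gives
\[
C_w\le\kappa\,\frac{d(h+\theta)}{d+\theta}
=\kappa\Bigl(\frac{h+d}2-\frac{(d-h)(d-\theta)}{2(d+\theta)}\Bigr)
<\kappa\,\frac{h+d}2.
\]
If $h<d\le\theta$, then $h\le d-1\le\lfloor a\rfloor$, and
Lemma~\ref{lem-entry} gives
\[
C_w\le h\kappa(1+\beta(d-1))<\kappa\Bigl(h+\frac12\Bigr)
\le\kappa\,\frac{h+d}2.
\]
This proves Claim~2.

\smallskip
The numbers $(h+d)/2$ sum to $t$ over $w\in W$, while
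$\sum_wC_w\ge t\kappa$ by~\eqref{e-star}. So equality holds in Claim~2
for every $w$. This means that $G=H_v^t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-out}
Let $p\in W$ have degree $k\ge2$, and suppose that $G-p$ has an edge.
Then $k\kappa<\lambda$ and
\begin{equation}\label{e-out}
(1+a)(k-1)\,\omega(k)\le a^2k\bigl(a(\lambda-k)-k+1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In this proof we use the data of $(G-p,k)$. Put $\eta=\lambda-T$ and
$\sigma=T-g(k)$. Lemma~\ref{lem-res} gives $\eta>0$,
and~\eqref{e-id1} gives $\sigma=(k-1)\eta/(\lambda-k)>0$.

Since $\lambda>k$, the restriction of $\mb x$ to $G-p$ is nonzero.
Rescale $\mb x$ so that this restriction $\mb z$ satisfies
$\max_u|z_u|=z_v=1$ for some $v$. Then $|x_p|\le ak/(\lambda-k)$. The
vector $\mb f=P\mb z$ vanishes outside $N_G(p)$, and for $u\in N_G(p)$
we have $f_u=x_u+\alpha x_p$, so $|f_u|\le g(k)$. With $d=d_{G-p}(v)$,
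we also have $f_v\ge\lambda-(1+a)d$. Hence
\begin{equation}\label{e-deg}
(1+a)d\ge\lambda-g(k)=\eta+\sigma.
\end{equation}
Let $X=P-T\mb e_v\mb e_v\tp\succeq0$. By~\eqref{e-id2}
and~\eqref{e-deg},
\[
\mb z\tp X\mb z\le kg(k)-T=\theta(k)\sigma,\qquad
\mb e_v\tp X\mb z=f_v-T\le-\sigma,\qquad
X_{vv}=\eta-d\le\frac{a\eta-\sigma}{1+a}.
\]
The Cauchy--Schwarz inequality for $X$ now gives
\begin{equation}\label{e-cs}
\sigma^2\le(\mb e_v\tp X\mb z)^2\le(\mb z\tp X\mb z)X_{vv}
\le\theta(k)\sigma\,\frac{a\eta-\sigma}{1+a}.
\end{equation}
Since $\eta/\sigma=(\lambda-k)/(k-1)$, the inequality between the outer
terms is equivalent to~\eqref{e-out}.
\end{proof}

We now determine the extremal graphs, beginning with negative $\alpha$.

\begin{lemma}\label{lem-neg}
If $-\psi\le\alpha<-1$, then either $G=H_v^t$ for some $v$, or $e(H)=0$
and the edges of $G$ form a star.
\end{lemma}

\begin{proof}
We first show that $\alpha x_ux_w>0$ for every additional edge $uw$.
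Otherwise this edge contributes at most $(|x_u|-|x_w|)^2\le1$
to~\eqref{e-form}. Delete it, attach a new pendant vertex to a vertex
$p$ with $|x_p|=1$, and give the new vertex the value
$\alpha x_p/(\lambda-1)$. The quadratic form of $M_\alpha-\lambda I$
rises from $0$ to at least $\kappa-1>0$, contrary to extremality.

Suppose that some $w\in W$ has degree $k\ge2$. If $G-w$ has no edge, we
are done. Otherwise, use the data of $(G-w,k)$, for which $T<\lambda$.
By the first paragraph, we can rescale $\mb x$ so that $\alpha x_w>0$
and $0<x_u\le x_v=1$ for all $u\in N_G(w)$, where $v\in N_G(w)$. Then
$0<x_u+\alpha x_w\le g(k)$ for these $u$, by~\eqref{e-eig} at $w$. Hence
Lemma~\ref{lem-res}(ii) gives
\[
T=\sum_{u\in N_G(w)}Y_{vu}(x_u+\alpha x_w)
\le g(k)\Bigl(1+(k-1)\frac{a(\lambda-T)}{a\lambda+T}\Bigr).
\]
Subtract $g(k)$, apply~\eqref{e-id1} and cancel $(k-1)(\lambda-T)$. The
result is $a\lambda+T\le a(\lambda+bk)$, that is, $\kappa\le ab$. This
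is impossible, since $ab\le1<\kappa$.

We may therefore assume that every $w\in W$ has degree one. Return to
the original $\mb x$ and the data of $(H,t)$. For $w\in W$ we have
$|x_w|\le a/(\lambda-1)<1$, so $|x_v|=1$ for some $v\in V(H)$. The double
sum in~\eqref{e-star} has at most $t$ terms, each at most
$\kappa|Y_{vu}|$. By Lemma~\ref{lem-res}(i), all $t$ additional edges
are incident with $v$.
\end{proof}

\begin{lemma}\label{lem-pos}
If $1<\alpha\le\alpha_t$, then either the conclusion of
Lemma~\ref{lem-neg} holds, or $t=4$, $\alpha=\alpha_4$ and $G$ arises by
joining one new vertex to all vertices of a $K_4$ component of $H$.
\end{lemma}

\begin{proof}
Here $t\ge4$ and $\alpha=a\le\psi<4/3$. Put
\[
\Lambda(k)=(1+a)(k-1)-a^2k.
\]
This is increasing in $k$, and $\Lambda(5)=4+4a-5a^2>0$. Also,
$\Lambda(4)$ has the sign of $\alpha_4-a$. Hence $\Lambda(t)\ge0$.

If $\lambda\le(1+a)^2$, then $\kappa\ge2(1+a)/(2+a)$, and
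$\lambda\ge4\kappa$ gives $(1+a)(2+a)\ge8$. This is false for $a<4/3$.
Thus $\lambda>(1+a)^2$ and $\beta<1/2$. Assume that the conclusion of
Lemma~\ref{lem-neg} does not hold.

\medskip
\noindent\textbf{Case 1.} $x_w<1$ for all $w\in W$.

\smallskip
With $s=\min\{t,\lambda/(1+a)\}$, put
\[
\Phi(\lambda)=t\kappa\Bigl(1+\frac1{\theta(s)}\Bigr)-a
-\frac a{1+a}\bigl(\lambda+\theta(s)\bigr).
\]
Lemma~\ref{lem-in} and~\eqref{e-tau} show that
\begin{equation}\label{e-Phi}
\Phi(\lambda)\le0,\quad\text{with strict inequality if }
\lambda\le(1+a)t.
\end{equation}
Regard $\Phi$ as a function of $\lambda>(1+a)^2$, with $a$ and $t$
fixed. For $\lambda\le(1+a)t$ we have $s=\lambda/(1+a)>2$, and
Lemma~\ref{lem-id} gives
\[
\Phi=\frac{t(1+a)(s+a-1)}{as}-a-as-\frac{a^2s}{(1+a)(s-1)}.
\]
The first term decreases in $s$, and the rest has derivative
$-a+a^2/[(1+a)(s-1)^2]<0$. So on this interval
\[
\Phi\ge\Phi\bigl((1+a)t\bigr)
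=\Lambda(t)\Bigl(\frac1a+\frac1{(1+a)(t-1)}\Bigr)\ge0.
\]
For $\lambda\ge(1+a)t$ we have $s=t$, and~\eqref{e-id3} gives
\[
\Phi=\frac{\lambda+b+bt+b^2t/\lambda}{a^2}-a
-\frac a{1+a}\Bigl(\lambda+\frac{a^2t}{\omega(t)}\Bigr).
\]
Since $0<\omega(t)<\lambda$ and $\partial\omega(t)/\partial\lambda>1$,
\[
\Phi'(\lambda)>\Bigl(\frac1{a^2}-\frac a{1+a}\Bigr)
+\frac t{\lambda^2}\Bigl(\frac{a^3}{1+a}-\frac{b^2}{a^2}\Bigr)>0.
\]
Here the first bracket is nonnegative because $a\le\psi$, and the second
is positive because $b/a<7/12$ and $a^3/(1+a)>1/2$. Thus $\Phi>0$ for
$\lambda>(1+a)t$. Both ranges contradict~\eqref{e-Phi}.

\medskip
\noindent\textbf{Case 2.} $x_p=1$ for some $p\in W$.

\smallskip
Let $k=d_G(p)$. By~\eqref{e-eig}, $\lambda\le(1+a)k$, so $k\ge3$. By our
assumption, $G-p$ has an edge.

\medskip
\noindent\textbf{Subcase 2.1.} \emph{$k\ge5$ or $k=t$.}

\smallskip
Then $\Lambda(k)\ge0$, so~\eqref{e-out} implies
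$\omega(k)\le a(\lambda-k)-k+1$. This is the first inequality in
\[
k-2\le(a-1)\Bigl(\lambda-k+\frac{(1+a)k}\lambda\Bigr)
\le(a-1)(ak+1)=k-2-\Lambda(k).
\]
The second is equivalent to $(\lambda-1)((1+a)k-\lambda)\ge0$. It
follows that $\Lambda(k)=0$ and $\lambda=(1+a)k$, and that equality
holds in~\eqref{e-out}. In particular, $k=t=4$, $\alpha=\alpha_4$ and
$G-p=H$.

By~\eqref{e-eig}, $\mb x$ equals $1$ on $N_G(p)$. So any $v\in N_G(p)$
can be used in the proof of Lemma~\ref{lem-out}, and equality holds
throughout~\eqref{e-cs}. Equality in~\eqref{e-deg} follows, giving
$d_H(v)=3$. Since $X_{vv}>0$, equality in the Cauchy--Schwarz inequality
gives $X(\mb z-y\mb e_v)=0$ for some real $y$. At
$u\in N_G(p)\setminus\{v\}$ this reads $1+a+yaA(H)_{uv}=0$, so
$uv\in E(H)$. Thus $N_G(p)$ induces a $K_4$ component of $H$, as
required.

\medskip
\noindent\textbf{Subcase 2.2.} \emph{$k\in\{3,4\}$ and $k<t$.}

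\smallskip
The standard edge rotation (see, for example, \cite{NR2018}) shows that
$p$ has a neighbor in $W$. Indeed, suppose not. Take an additional edge
$uw$ not incident with $p$, where $w\in W$, and replace it by $pw$. As
$0\le x_u\le x_p$, the form~\eqref{e-form} does not decrease. By
extremality, $\mb x$ is then an eigenvector of the new graph for
$\lambda$. But the right side of~\eqref{e-eig} at $p$ has increased by
$1+ax_w$, a contradiction.

Write $\Delta=\Delta(H)$. At most $k-1$ neighbors of $p$ lie in $H$, and
$t-k$ additional edges miss $p$. Hence
$\sum_{u\in N_G(p)}(d_G(u)-1)\le2(t-k)+(k-1)\Delta$, and
Lemma~\ref{lem-entry} gives
\[
\lambda=\sum_{u\in N_G(p)}(1+ax_u)
\le\kappa\bigl(k+2\beta(t-k)+\beta(k-1)\Delta\bigr).
\]
Some $H_v^t$ contains $K_{1,t+\Delta}$ and $\alpha>0$, so
$\lambda\ge\rho_\alpha(K_{1,t+\Delta})$. By Lemma~\ref{lem-schur} with
$F=K_1$, this means that $\lambda\ge(t+\Delta)\kappa$. Consequently,
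\[
(t-k)(1-2\beta)+\Delta\bigl(1-(k-1)\beta\bigr)\le0.
\]
As $\beta<1/2$, this forces $k=4$ and
$\beta\ge(\Delta+1)/(3\Delta+2)$. But now $t\ge5$, and
$\kappa>\lambda/(\lambda-1)$ gives $\lambda>\Delta+6$. Therefore
\[
\beta<\frac{a(1+a)}{\Delta+5+a^2}<\frac{28}{9\Delta+61}
\le\frac{\Delta+1}{3\Delta+2}.
\]
The middle inequality holds because its left side increases in $a$ on
$[1,4/3]$. The last is equivalent to $(\Delta-1)(9\Delta-5)\ge0$, which
holds for every integer $\Delta$. This contradiction completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-range} and~\ref{thm-eq}]
Let $-\psi\le\alpha\le\alpha_t$. In view of Theorem~\ref{thm-old}, we
may assume that $|\alpha|>1$. Each graph $G$ listed in
Lemmas~\ref{lem-neg} and~\ref{lem-pos} satisfies
$\rho_\alpha(G)=\rho_\alpha(H_v^t)$ for a suitable $v$. For a star with
$e(H)=0$, any $v$ will do. In the exceptional case, any vertex of the
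$K_4$ will do, by Lemma~\ref{lem-clique}. So~\eqref{e-main} holds for
extremal graphs, and hence for all graphs. A graph attaining equality is
extremal and is therefore listed. A listed graph attains equality
exactly when the corresponding $v$ is optimal. This proves
Theorem~\ref{thm-eq} and the sufficiency in Theorem~\ref{thm-range}.

For necessity, Lemma~\ref{lem-clique} shows that~\eqref{e-main} fails
for $\alpha>\alpha_t$ and $t=2,3,4$ on the pairs $K_2\subset K_3$,
$K_1\subset K_3$ and $K_4\subset K_5$, respectively. For $|\alpha|>\psi$
and any $t\ge2$, it fails by Theorem~\ref{thm-large}(ii) with $\Delta$
large. That statement is proved independently below.
\end{proof}

\section{The range \texorpdfstring{$|\alpha|>\psi$}{beyond the plastic number}}\label{sec-4}

In this section $a>\psi$ and $c=a-1/b$, so that
\[
bc=ab-1=a^3-a-1>0.
\]
The constants implied by $O(\cdot)$ depend only on $\alpha$. The
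constant $C$ is chosen last and is large in terms of $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm-large}(i)]
Write $\Delta=\Delta(H)$. Take an extremal graph $G$ and keep the
notation of Section~\ref{sec-3}. Then $\lambda>t\ge C$. Suppose
that~\eqref{e-main} fails for $G$. Then $G$ is not of the form $H_v^t$,
and $G-p$ has an edge for every $p\in W$. We show that
$t\le c\Delta+O(1)$, which is a contradiction for large $C$.

\medskip
\noindent\textbf{Case 1.} $|x_w|<1$ for all $w\in W$.

\smallskip
Since $\beta=O(1/\lambda)$, Lemma~\ref{lem-in} applies and gives $m>0$
and $\tau\le\theta(s)<1+a$. In particular $H$ has an edge, so
$t\kappa<\lambda$ and $\tau\le\theta(t)$. By~\eqref{e-id3}
and~\eqref{e-tau},
\[
\frac{\lambda+bt}{a^2}\le T\Bigl(1+\frac1\tau\Bigr)
\le\frac{a\lambda}{1+a}+O(1),\qquad
\lambda\le(1+a)\Delta+O(1).
\]
Hence $bt\le bc\lambda/(1+a)+O(1)\le bc\Delta+O(1)$.

\medskip
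\noindent\textbf{Case 2.} $|x_p|=1$ for some $p\in W$.

\smallskip
The degree $k$ of $p$ satisfies $\lambda/(1+a)\le k<\lambda$.
Dividing~\eqref{e-out} by $k$, we obtain
\begin{equation}\label{e-k}
a^2k\le bc(\lambda-k)+O(1).
\end{equation}
By~\eqref{e-eig}, $\lambda|x_w|\le(1+a)d_G(w)$ for every $w$. The
degrees in $W$ sum to at most $2t<2\lambda$, so
\begin{equation}\label{e-sum}
\sum_{w\in W}|x_w|\le2(1+a).
\end{equation}
Let $\xi=|x_v|=\max_{u\in V(H)}|x_u|$, where $v\in V(H)$.
Equation~\eqref{e-eig} at $p$ and~\eqref{e-sum} give
$\lambda-k\le ak\xi+O(1)$. With~\eqref{e-k}, this yields
$\xi\ge a/(bc)-O(1/\lambda)$. Thus $\xi>0$ and
$a/\xi\le bc+O(1/\lambda)$.

Let $j$ be the number of additional edges at $v$.
Divide~\eqref{e-star} by $\xi$, and use~\eqref{e-sum} for the $j$ terms
with $u=v$. We get
\[
t\le j+O(1)+(t-j)\,m\Bigl(1+\frac a\xi\Bigr).
\]
At most one edge at $p$ is incident with $v$, so
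$t-j\ge k-1\ge\lambda/(1+a)-1$. It follows that
$m(1+a/\xi)\ge1-O(1/\lambda)$. Hence $m>0$ and
$\tau=1/m-1\le bc+O(1/\lambda)$. Since $1+1/(bc)=a/c$,
the inequalities~\eqref{e-tau} give
\[
t\Bigl(\frac ac-O(1/\lambda)\Bigr)\le T\Bigl(1+\frac1\tau\Bigr)
\le a\Delta+O(1).
\]
As $t<\lambda$, we again have $t\le c\Delta+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}(ii)]
Here $\Delta\ge C/c$ is large. Put $k=\lceil a\rceil$ and $n=k\Delta$,
so that $n>t$. Let $H$ be the bipartite graph with parts
$\{u_i:i\in\mathbb Z_n\}$ and $\{u_i':i\in\mathbb Z_n\}$ and edges
$u_iu'_{i+j}$ for $0\le j<\Delta$. It is $\Delta$-regular. It is also
vertex-transitive, by the cyclic shifts and the involution
$u_i\leftrightarrow u'_{-i}$. Form $G$ by joining a new vertex $w$ to a
set $S$ of $t$ vertices in one part of $H$. Both $G$ and $H_v^t$ are
bipartite. Changing signs on one part therefore allows us to assume that
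$\alpha=a$.

Write $A=A(H)$, and let $U$ be the $A$-invariant space of vectors that
sum to zero on each part. The biadjacency matrix of $H$ is circulant, so
the eigenvalues of $A$ on $U$ are
\[
\pm\frac{|\sin(\pi l/k)|}{\sin(\pi l/n)}\qquad(1\le l\le n/2).
\]
For $l\ge k$ the modulus is at most $n/(2l)\le\Delta/2$. For each $l<k$,
the modulus divided by $\Delta$ tends to $\sin(\pi l/k)/(\pi l/k)<1$ as
$\Delta\to\infty$. Thus, for large $\Delta$, all these eigenvalues are
at most $(1-\varepsilon)\Delta$, where $\varepsilon>0$ depends only on
$a$.

Set $\lambda=\rho_\alpha(H_v^t)$, which does not depend on $v$, and take
the data of $(H,t)$. By Lemmas~\ref{lem-schur} and~\ref{lem-res}, $P$ is
positive definite, $t\kappa<\lambda$, and $Y_{vv}=1$ for all $v$. In
particular, $\lambda>(1+a)\Delta$. With $\ell=\lambda-\Delta$, we have
$P=\ell I-aA$. The eigenvalues of $P$ on $U$ are at least
$a\varepsilon\Delta$, and
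\[
P^{-1}=\frac1\ell I+\frac a{\ell^2}A+\frac{a^2}{\ell^2}AP^{-1}A.
\]
For distinct $u,v\in S$, the vector $\mb z=\mb e_u-\mb e_v$ satisfies
$\mb z\tp A\mb z=0$, $A\mb z\in U$ and $\|A\mb z\|^2\le2\Delta$. Hence
\begin{equation}\label{e-near}
\frac{1-Y_{uv}}T=\frac12\,\mb z\tp P^{-1}\mb z
\le\frac1\ell+\frac a{\varepsilon\ell^2}\le\frac1{\ell-a/\varepsilon}.
\end{equation}
Put $\theta=\theta(t)$. Using~\eqref{e-id3}, $t<\lambda$ and
$\lambda>(1+a)\Delta$, we obtain
\[
\ell-T\Bigl(1+\frac1\theta\Bigr)
\ge\lambda-\Delta-\frac{\lambda+bt}{a^2}-b
>\frac{b(c\Delta-t)}{a^2}-b\ge\frac{bC}{a^2}-b>\frac a\varepsilon
\]
for large $C$. With~\eqref{e-near}, this gives $Y_{uv}>1/(1+\theta)$.

Let $\mb y=Y\sum_{u\in S}\mb e_u$ and $\Sigma=\sum_{u\in S}y_u$. Then
$\mb y\tp P\mb y=T\Sigma$. Since $t\ge2$, identity~\eqref{e-id2} gives
\[
\Sigma>t\,\frac{t+\theta}{1+\theta}=\frac{tT}{g(t)}.
\]
Extend $\mb y$ to $G$ by $y_w=a\Sigma/(\lambda-t)$. As
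$\sum_{u\in S}y_u^2\ge\Sigma^2/t$,
\[
\mb y\tp\bigl(M_\alpha(G)-\lambda I\bigr)\mb y
=-T\Sigma+\sum_{u\in S}y_u^2+\frac{a^2\Sigma^2}{\lambda-t}
\ge\Sigma\Bigl(\frac{g(t)\Sigma}t-T\Bigr)>0.
\]
Therefore $\rho_\alpha(G)>\lambda=\max_{v\in V(H)}\rho_\alpha(H_v^t)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLL2026}
H. Chen, J. Li, X. Lv, Proofs of Li, Wang and Guo's conjectures on
(signless) Laplacian spectral radius, arXiv:2610.29048, 2026.

\bibitem{HJ2013}
R.A. Horn, C.R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge
University Press, 2013.

\bibitem{LWG2026}
Li, Wang and Guo (2026), Conjectures 1 and 2, Theorem 18 and Section 4,
as quoted in~\cite[Section~1]{CLL2026}.

\bibitem{N2017}
V. Nikiforov, Merging the $A$- and $Q$-spectral theories,
\emph{Appl. Anal. Discrete Math.} 11 (2017) 81--107.

\bibitem{NR2018}
V. Nikiforov, O. Rojo, On the $\alpha$-index of graphs with pendent
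paths, \emph{Linear Algebra Appl.} 550 (2018) 87--104.

\end{thebibliography}

\end{document}
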